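\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}\newcommand{\eps}{\epsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\scri}{\mathscr I}
\newcommand{\ft}{\mathfrak t}\newcommand{\sfH}{\mathsf H}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
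\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\par\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Forward solutions on asymptotically flat spacetimes]{Forward solutions of wave equations on asymptotically flat spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hintz's theorem on forward solutions of linear wave equations on non-stationary asymptotically flat spacetimes. It covers systems with scaling critical terms, the whole range of polynomial weights, variable edge-3b-regularity, and additional b-regularity.

All propagation of regularity is contained in one commutator estimate, whose commutant is obtained by averaging along null geodesics. Applied to the operator and to its adjoint, this estimate turns any bound with a finite loss of derivatives into a sharp one. For the stationary model, such a bound follows from a dyadic decomposition in time. The non-stationary equation is then treated by absorption on compact regions bounded by hyperboloids.
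\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a linear wave operator on an asymptotically flat spacetime $\R_t\times\R^n_x$, $n\geq1$, acting on vector-valued functions; here $t$ is a retarded time. Suppose that $P$ converges as $t\to\infty$ to a stationary operator $P_0$ which is nontrapping and mode stable, also in the limit of low energies. The main theorem of Hintz's paper \cite{H1} solves the forward problem for $P$, without loss, on a scale of polynomially weighted Sobolev spaces. We prove this theorem again, using only
\begin{itemize}
\item one positive commutator estimate;
\item the Fourier transform in $t$ and elliptic theory on $\R^n$;
\item energy estimates.
\end{itemize}

\subsection{The theorem; overview}

Let $r\geq1$ be a smooth function of $x$ which equals $|x|$ for $|x|\geq2$. Write $\omega=x/|x|$, $r\pa_r=x\cdot\pa_x$, and $y=t/(t+r)$ in $t\geq1$. The \emph{edge-3b-vector fields} are generated by
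\begin{equation}\label{EqV}
  V_0=yr\pa_t,\qquad r\pa_r,\qquad \sqrt y\,r\pa_{x^j},
\end{equation}
and the \emph{b-vector fields} by $t\pa_t$ and $r\pa_{x^j}$. We write $X^\alpha$ for a product of $|\alpha|$ of the latter generators. The operators
\[
  L=yr^2P,\qquad L_0=yr^2P_0
\]
are uniformly hyperbolic with respect to \eqref{EqV}. Let $\|\cdot\|_s$ be the Sobolev norm of variable order $s$ defined by \eqref{EqV} and the density $t^{-1}r^{-n}\dd t\,\dd x$. Put
\[
  m_{\beta,\gamma}(z)=z^\beta(1+z)^{\gamma-\beta},\qquad w=t^{\gamma_+}m_{\beta,\gamma}(r/t),
\]
and set $\|u\|_{s,w}=\|wu\|_s$ and $\|u\|_{s,w;k}=\sum_{|\alpha|\leq k}\|X^\alpha u\|_{s,w}$. The remaining terms in the theorem are defined in \S\ref{SG}.

\begin{thm}[Forward solutions]\label{ThmMain}
Let $P$ be an admissible wave type operator with time function $\ft$, and let $(\beta^-,\beta^+)$ be the gap of its stationary model. Suppose that
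\begin{equation}\label{EqWeights}
  \beta^-<\beta<\beta^+,\qquad \gamma_+<\gamma<\vartheta_\scri,\qquad \gamma_+<1+\beta^+,
\end{equation}
and that $s$ and $s-1$ are admissible orders. Let $k\in\N_0$. Then there is $C$ so that, for all $f$ supported in $\{\ft\geq0\}$ with $\|f\|_{s-1,w;k}<\infty$, the forward solution of $Lu=f$ satisfies
\[
  \|u\|_{s,w;k}\leq C\|f\|_{s-1,w;k}.
\]
\end{thm}

This contains \cite[Theorem~1.16]{H1} in its precise form \cite[Theorems~5.23 and 5.33]{H1}. Remark~\ref{RmkDict} translates the notation and lists some hypotheses of \cite{H1} which turn out to be unnecessary. The pointwise asymptotics for stationary equations in \cite{H1} are neither used nor reproved.

The proof has four steps.
\begin{enumerate}
\item The conditions on $s$ and on $\gamma,\gamma_+$ say that weighted amplitudes of high frequency waves decay along every null geodesic. By compactness they decay uniformly, and a time average gives a global commutant. We obtain $\|u\|_{s,w}\lesssim\|Lu\|_{s-1,w}+\|u\|_{-N,w}$ for every $N$.
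\item By this estimate and its adjoint, it suffices to prove $\|u\|_{-N,w}\lesssim\|Lu\|_{N,w}$ for some $N$.
\item The same commutator estimate gives a resolvent bound for $P_0$ which is uniform in $\Im\sigma\geq0$. On the line $\Im\sigma=1/T$, it shows that the weighted response at times $t\sim T$ to a source at times $t\sim T'$ is $O((T'/T)^\eps)$, with a loss of derivatives. Summation gives the theorem for $P_0$ and $k=0$.
\item Below a hyperboloid all norms of a smooth solution are finite. There we absorb $L-L_0$, which is small at late times, and then let the hyperboloid tend to infinity.
\end{enumerate}
The case $k\geq1$ follows by applying step (1) to a commuted system.

\subsection{Prior literature}

The proof in \cite{H1} chains together elliptic, real principal type, and radial point estimates, and then inverts a normal operator at each of three boundary faces to obtain a Fredholm problem. This involves the work of Hintz--Vasy \cite{HV} at null infinity, the 3b-calculus \cite{H3b}, the 0- and semiclassical cone calculi, second microlocal resolvent estimates, and a partial expansion of the resolvent at zero energy. We use none of these. We do take from \cite{H1} the principle of combining regularity for $P$ with decay for $P_0$, the radial sets and their thresholds, the continuity argument in Proposition~\ref{PropRes}, and the two-step commutation in \S\ref{SsB}.

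The closest later work is the sequel \cite{H2}. It treats asymptotically Kerr spacetimes, with trapping and bound states, by combining propagation estimates, bounds for the stationary model, finite time energy estimates, and commutation. It also develops the spectral theory of the model at real and complex frequencies. Our proof has the same broad division, and like \cite{H2} it uses bounded geometry in place of special calculi. What we add is the reduction of all propagation estimates, on spacetime and at all complex frequencies, to Lemma~\ref{LemmaComm}, together with the elementary steps (2)--(4), which reach the entire range \eqref{EqWeights}.

Several devices have other sources. Escape functions obtained by averaging are standard for Anosov flows \cite{FS}; thresholds are expressed through cocycles in \cite{GBL,Dy}, with matrix commutants in \cite{Dy}. Radial point estimates go back to Melrose \cite{Me94}. The use of retarded time and the treatment of $\Im\sigma>0$ as absorption follow Vasy \cite{Va1,Va2} and \cite{H1}. Lemma~\ref{LemmaCon} is a form of the module regularity of \cite{HMV}. Energy estimates at null infinity of the type of Lemma~\ref{LemmaEnergy} are in \cite{HV}. Local energy estimates are used to offset the enlargement of domains in microlocal estimates in \cite{H1,HCone}.

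\subsection{Outline}

We prove the commutator estimate in \S\ref{SM}. In \S\ref{SG} we state the hypotheses and construct the commutant. The stationary operator is treated in \S\ref{SSt}, and Theorem~\ref{ThmMain} is proved in \S\ref{SW}. Throughout, $\chi_0\in\mathcal C^\infty(\R)$ is nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

\section{Microlocal tools}\label{SM}

\subsection{Operators and function spaces}

A \emph{uniform atlas} consists of charts onto a fixed ball, with bounded overlap and with transition maps bounded in $\mathcal C^\infty$, such that the balls of half the radius still cover the manifold. \emph{Uniformly smooth} means bounded in $\mathcal C^\infty$ in these charts. A \emph{weight} is a positive function whose logarithm has uniformly smooth differential. Fix a density which is a weight in the charts, a weight $\mu\geq1$, and a uniformly smooth metric. For a covector $\zeta$, put $\jz=(\mu^2+|\zeta|^2)^{1/2}$.

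Let $S^m$ consist of the matrix symbols with $|\pa_z^\alpha\pa_\zeta^{\alpha'}a|\lesssim\jz^{m-|\alpha'|}$, uniformly in the charts. Let $\Psi^m$ be the corresponding operators, with kernels supported in a small uniform neighborhood of the diagonal. In each chart this is the usual calculus with a large parameter $\mu$. Norms of constant order are square sums over charts. For real scalar $s\in S^0$, the norm of $H^s$ is
\[
  \|u\|_s=\|\Op(\jz^s)u\|_{L^2}+\|u\|_{s_-},\qquad s_-=\inf s-1.
\]

We use the following standard facts; see \cite[\S\S18.4--18.6]{Ho}, and \cite{Sh,HBdd} for the globalization. The usual formulas for principal symbols of products, adjoints, and commutators hold, with remainders of order lower by $1$, or by $1-\eps$ for variable orders. Symbols in $\jz^mS^0$ give bounded maps $H^s\to H^{s-m}$. The dual of $H^s$ is $H^{-s}$, and microlocal elliptic estimates hold. Finally, the sharp G\r{a}rding inequality for systems gives
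\begin{equation}\label{EqGarding}
  \Re\la\Op(\jz^{2s}a)v,v\ra\geq-C\|v\|_{s-1/4}^2\qquad\text{if } 0\leq a\in S^{1/4}.
\end{equation}
All constants depend on finitely many seminorms only.

\subsection{The commutator estimate}

Let $L=\Box-i\Box'+B\in\Psi^2$ be a second order differential operator. Here $\Box,\Box'$ are scalar and formally self-adjoint, with principal symbols $G,G'$. We assume that $\Box'\geq0$ and $G'\geq0$, and that $B\in\Psi^1$ has principal symbol $ib_0$. Put
\begin{equation}\label{Eqb}
\begin{gathered}
  \sfH=\jz^{-1}H_G,\qquad b=\jz^{-1}b_0+(s-\tfrac12)\sfH\log\jz,\\
  d=\bigl(\jz^{-4}(G^2+G'^2)+\jz^{-2}\bigr)^{1/2}.
\end{gathered}
\end{equation}
Thus $d$ is small only near the characteristic set. We call $h=h^*\in S^0$ a \emph{commutant for $(L,s)$} if it is uniformly invertible where $d$ is small, and if for some $c,C>0$
\begin{equation}\label{EqCommutant}
  \sfH h+b^*h+hb\leq-c+Cd^{1/2},\qquad h\,\sfH s\leq Cd^{1/2}.
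\end{equation}
Replacing $L$ by $wLw^{-1}$, for a weight $w$, adds $\sfH\log w$ to $b$, up to an imaginary scalar which does not affect \eqref{EqCommutant}.

\begin{lemma}[Commutator estimate]\label{LemmaComm}
Let $h$ be a commutant for $(L,s)$, and let $0\leq\chi\leq1$ be uniformly smooth. If $\Box'\neq0$, assume that $h\geq c$ and $\chi=1$. For each $N$ there are $J$ and $C$ so that for all $u\in\CIc$,
\begin{alignat}{2}
  \|\chi^Ju\|_s&\leq C\bigl(\|\chi^JLu\|_{s-1}+\|u\|_{-N}\bigr)&\qquad&\text{if } h\,\sfH\chi\lesssim d,\label{EqDir}\\
  \|\chi^Ju\|_{1-s}&\leq C\bigl(\|\chi^JL^*u\|_{-s}+\|u\|_{-N}\bigr)&&\text{if } -h\,\sfH\chi\lesssim d.\label{EqAdj}
\end{alignat}
The constants are uniform for families which satisfy the hypotheses uniformly.
\end{lemma}

\begin{proof}
\pfstep{The commutator.} Let $A=A^*$ have principal symbol $\jz^{2s-1}h$. If $\Box'\neq0$, take $A=\check A^*\check A$ with $\check A=\Op(\jz^{s-1/2}h^{1/2})$. The contribution of $\Box'$ to $2\Im\la Lu,Au\ra$ is then
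\[
  -2\la\Box'\check Au,\check Au\ra-2\Re\la[\check A,\Box']u,\check Au\ra.
\]
The first term is nonpositive. For the second, note that $G'\geq0$ implies $|\pa_zG'|+\jz|\pa_\zeta G'|\lesssim\jz^2d^{1/2}$. So $2\Im\la Lu,Au\ra$ is bounded above by a quadratic form with principal symbol $\jz^{2s}a_1$, where
\[
  a_1=\sfH h+b^*h+hb+2h(\sfH s)\log\jz+O(d^{1/2}\log\jz)\leq-c+Cd^{1/2}(1+\log\jz).
\]

Let $J\geq2$ be even, and put $v=\chi^{J-2}u$ and $F=\chi^JLu$. By the Leibniz rule,
\begin{equation}\label{EqLeib}
  F=L(\chi^2v)+J\chi[\chi,L]v+Rv,\qquad R\in\Psi^0,
\end{equation}
and $[\chi,L]$ has principal symbol $iH_G\chi$. Hence $2\Im\la F,A\chi^2v\ra$ is bounded above by a quadratic form in $v$ with principal symbol $\jz^{2s}a_2$. By Young's inequality,
\[
  a_2=\chi^4a_1+2J\chi^3h\,\sfH\chi\leq-\tfrac c2\chi^4+\jz^{1/4}d^2\chi^4+C\jz^{-1/4}.
\]
Now \eqref{EqGarding} gives
\[
  \|\chi^2v\|_s^2\lesssim\|F\|_{s-1}\|\chi^2v\|_s+\|L(\chi^2v)\|_{s-15/8}^2+\|v\|_{s-1/8}^2.
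\]
Using \eqref{EqLeib} for the middle term, we get
\begin{equation}\label{EqOneStep}
  \|\chi^Ju\|_s\lesssim\|F\|_{s-1}+\|\chi^{J-2}u\|_{s-1/8}.
\end{equation}

\pfstep{Interpolation.} For $0\leq j\leq J/2$, put $s_j=s-(J/2-j)/8$ and $e_j=\|\chi^{2j}u\|_{s_j}$. With $Q=\Op(\jz^{s_j})^*\Op(\jz^{s_j})$ we have
\[
  \la Q\chi^{2j}u,\chi^{2j}u\ra=\la Q\chi^{2j+2}u,\chi^{2j-2}u\ra+\la[\chi^2,Q]\chi^{2j}u,\chi^{2j-2}u\ra.
\]
So $e_j^2\lesssim(e_{j+1}+e_j+e_{j-1})e_{j-1}$ for $0<j<J/2$. By induction, $e_j\leq\eps e_{j+1}+C_\eps e_0$ for all $\eps>0$. We may therefore replace the last term of \eqref{EqOneStep} by $e_0=\|u\|_{s-J/16}$. For large $J$ this proves \eqref{EqDir}.

\pfstep{The adjoint.} Passing from $(L,s)$ to $(-L^*,1-s)$ keeps $\Box'$ and replaces $(\sfH,b)$ by $(-\sfH,b^*)$. Multiplying \eqref{EqCommutant} on both sides by $h^{-1}$ shows that $h^{-1}$ is a commutant for this pair. (If $\Box'=0$, cut it off to the region where $d$ is small.) So \eqref{EqAdj} is a case of \eqref{EqDir}.
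\end{proof}

\subsection{Commutants by averaging}

Let $\varphi_\lambda$, $\lambda\geq0$, be a continuous semiflow on a compact metric space, with generator $\sfH$, and let $b$ be a continuous matrix function. Define $\Phi_\lambda(z)$ by $\pa_\lambda\Phi_\lambda(z)=b(\varphi_\lambda z)\Phi_\lambda(z)$ and $\Phi_0=I$. Call $z$ \emph{damped} if $\Phi_\lambda(z)\to0$ as $\lambda\to\infty$.

\begin{lemma}[Averaging]\label{LemmaAv}
Let $K$ be a compact forward invariant set of damped points. Then every point whose orbit converges to $K$ is damped. Moreover, for large $\lambda_0$ the matrix $h=\int_0^{\lambda_0}\Phi_\lambda^*\Phi_\lambda\,\dd\lambda>0$ satisfies $\sfH h+b^*h+hb\leq-\frac12$ on $K$.
\end{lemma}

\begin{proof}
By compactness there are finitely many times $\lambda_i>0$ so that each $z\in K$ has $\|\Phi_{\lambda_i}(z)\|\leq\frac12$ for some $i$. Since $\Phi_{\lambda+\lambda'}(z)=\Phi_\lambda(\varphi_{\lambda'}z)\Phi_{\lambda'}(z)$, it follows that $\Phi_\lambda\to0$ uniformly on $K$. So for large $\lambda_0$ we have $\|\Phi_{\lambda_0}\|\leq\frac12$ on a neighborhood of $K$, which proves the first claim. The same identity gives $\sfH h+b^*h+hb=\Phi_{\lambda_0}^*\Phi_{\lambda_0}-I$.
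\end{proof}

\section{Geometric and analytic setup}\label{SG}

\subsection{The stationary model}

Let $\cA^\alpha$ be the space of functions on $\R^n$ which are $O(r^{-\alpha})$ together with all derivatives along $r\pa_x$. Elements of $\bigcup_\alpha\cA^\alpha$ are called \emph{conormal}. Let $\delta>0$ be small; we decrease it when convenient. Let $\Diffb^m$ consist of the matrix operators of order $m$ in $r\pa_x$ whose coefficients, for large $r$, are smooth functions of $\omega$ modulo $\cA^\delta$.

We are given a stationary Lorentzian metric with dual $g_0^{-1}=g^{00}\pa_t^2+2\pa_t\otimes_sg^{0X}+g^{XX}$, for which $\dd t$ and $\pa_t$ are timelike. Thus $g^{00}<0$ and $g^{XX}>0$. For large $r$, the Cartesian components satisfy
\[
  g^{00},\ g^{0X}+\pa_r\in\cA^{1+\delta},\qquad g^{XX}-\pa_r^2-r^{-2}\slashed g^{-1}\in\cA^\delta,
\]
where $\slashed g$ is a metric on the sphere, with Laplacian $\slashed\Delta\geq0$. We assume that $g_0$ is \emph{nontrapping}: $r\to\infty$ at both ends of each maximal null geodesic. The operator $P_0$ acts on $\C^D$-valued functions, has scalar principal symbol $g_0^{-1}$, and takes the form
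\begin{equation}\label{EqP0}
  r^2P_0=Z+2r\pa_t(r\pa_r+p+W)-g^{00}(r\pa_t)^2,
\end{equation}
with $Z\in\Diffb^2$, $p\in\Diffb^0$, and $W\in\cA^{1+\delta}\Diffb^1$. The dilation invariant limits of $p$ and $Z$ at infinity are $p_\infty(\omega)$ and
\[
  Z_\infty=-(r\pa_r)^2+q(\omega)r\pa_r+\slashed\Delta+(\text{a first order operator on the sphere}).
\]
Let $\hat L(\sigma)$ be the result of replacing $\pa_t$ by $-i\sigma$ in \eqref{EqP0}.

\begin{definition}[Spectral assumptions]\label{DefSpec}
We say that $P_0$ has \emph{gap} $(\beta^-,\beta^+)$ if the following hold for all $\beta$ in this interval.
\begin{enumerate}
\item For $\sigma\neq0$ with $\Im\sigma\geq0$, the operator $\hat L(\sigma)$ is injective on conormal functions.
\item The operator $r^{-2}Z$ is injective on $\cA^\beta$, and its adjoint with respect to $\dd x$ is injective on $\cA^{n-2-\beta}$.
\item For $\theta\in[0,\pi]$, the operator $N_\theta=Z_\infty-2ie^{i\theta}|x|(r\pa_r+p_\infty)$ on $\R^n\setminus\{0\}$ is injective on smooth functions which are conormal at infinity and are $O(|x|^{-\beta})$ at $0$ with all derivatives along $|x|\pa_x$.
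\end{enumerate}
\end{definition}

\subsection{Non-stationary operators}

Let $M$ be the closure of $\{t\geq1\}$ under the embedding $(t,x)\mapsto(t,x,y)\in[1,\infty]\times\overline{\R^n}\times[0,1]$, where $\overline{\R^n}$ is the radial compactification. Its boundary at infinity is the union of $\scri^+=\{y=0\}$, $\cT^+=\{y=1\}$, and $\{t=r=\infty\}$. We use the calculus of \S\ref{SM} with $\mu=1$, for the uniform atlas given by small balls in the coordinates
\[
  \frac{t-t_0}{y_0r_0},\qquad\frac{r-r_0}{r_0},\qquad\frac{\omega-\omega_0}{\sqrt{y_0}},
\]
and in the coordinates $(t-t_0,x)$ for bounded $r$. For large $r$, we use the fiber coordinates
\[
  \tau=-\zeta(V_0),\qquad \xi=-\zeta(r\pa_r),\qquad \eta=\sqrt y\,\zeta(\pa_\omega),
\]
which extend the cotangent bundle to $M$. Let $\Diff^m$ consist of the matrix operators of order $m$ in the vector fields \eqref{EqV} whose coefficients, with all b-derivatives, extend continuously to $M$. Since $y^{-1}\leq2r$, we have $L_0\in\Diff^2$.

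\begin{definition}[Admissible operators]\label{DefAdm}
Let $P_0$ be as in Definition~\ref{DefSpec}. An operator $P$ whose principal symbol is the dual of a Lorentzian metric $g$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item There is a function $\ft$ with $\ft-t\in\R+\cA^\delta$ so that $\dd\ft$ is timelike on $\{\ft\geq-1\}$. We translate $t$ so that $t\geq4$ on this set.
\item On this set, with $\chi_\scri=\chi_0(4y-1)$,
\[
  L-L_0=\chi_\scri(2\tilde pV_0+\tilde q)+(t+r)^{-\delta}\tilde L,\qquad \tilde L\in\Diff^2,
\]
where the matrices $\tilde p(t,\omega)$ and $\tilde q(t,\omega)$ are $O(t^{-\delta})$ with all b-derivatives.
\end{enumerate}
\end{definition}

Put $p_1=p_\infty+\chi_\scri\tilde p$. For large $r$ we then have
\begin{equation}\label{EqModel}
  L\equiv2V_0\,r\pa_r-y(r\pa_r)^2+y\slashed\Delta+2p_1V_0+yq\,r\pa_r
\end{equation}
modulo $\Diff^0\cdot y\pa_\omega+\Diff^0+r^{-\delta}\Diff^2$. So at $r=\infty$ the principal symbol $G$ of $L$ is
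\begin{equation}\label{EqG}
  G=-2\tau\xi+y\xi^2+|\eta|^2.
\end{equation}
In particular, $G$ is uniformly Lorentzian. Its zero set in the cosphere bundle over the closure of $\{\ft\geq-1\}$ is $\Sigma^+\cup\Sigma^-$, where $\pm H_G$ points to the future on $\Sigma^\pm$. The \emph{radial points} are those with $r=\infty$ and $\eta=0$ which lie in one of the sets
\begin{alignat*}{2}
  \cR_{\cT,\rm out}&=\{y=1,\ \xi=0\},&\qquad \cR_{\cT,\rm in}&=\{y=1,\ \xi=2\tau\},\\
  \cR_{\scri,\rm out}&=\{y=0,\ \xi=0\},& \cR_{\scri,\rm in}&=\{y=0,\ \tau=0,\ t=\infty\}.
\end{alignat*}
The thresholds are
\[
  \vartheta_{\rm out}=\min_\omega\Re\spec p_\infty,\quad
  \vartheta_{\rm in}=1-\min_\omega\Re\spec(p_\infty+q),\quad
  \vartheta_\scri=\min_{\scri^+}\Re\spec p_1\leq\vartheta_{\rm out}.
\]

\begin{definition}[Admissible orders]\label{DefOrd}
Let $s$ be a uniformly smooth function on the cosphere bundle over $\{\ft\geq-1\}$ which is continuous up to the boundary of $M$. It is \emph{admissible} if $\pm H_Gs\leq0$ on $\Sigma^\pm$, both for $L$ and for $L_0$, and if
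\begin{equation}\label{EqThr}
  s+\beta<\vartheta_{\rm out}\ \text{ on }\cR_{\cT,\rm out},\qquad s+\beta>\vartheta_{\rm in}\ \text{ on }\cR_{\cT,\rm in}.
\end{equation}
\end{definition}

Functions on the cosphere bundle are regarded as symbols of order $0$ by smoothing them near $\zeta=0$.

\begin{rmk}[Comparison with \cite{H1}]\label{RmkDict}
The bundle in \cite{H1} is pulled back from the ball $\overline{\R^n}$, so it is trivial. Our $t$ is a translate of $t_*$, and $\ft=\ft_*$. Formula \eqref{EqP0} restates \cite[Definition~3.8]{H1}, with $p=\frac{n-1}2+S$. The operators of \cite[Definition~3.28]{H1} satisfy Definition~\ref{DefAdm}: near $\scri^+$ their remainder term is both $O(t^{-\delta})$ and $O(y^\delta)$, hence $O((t+r)^{-\delta/2})$. The edge-3b-operators of \cite{H1} are quantizations in the above charts, so the Sobolev spaces agree. With $\rho_\scri=y$, $\rho_+=(yr)^{-1}$, $\rho_\cT=1-y$, and after the change of density, the weights correspond by
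\[
  \gamma=\alpha_\scri+\tfrac n2,\qquad\gamma_+=\alpha_++\tfrac{n+1}2,\qquad\beta=\alpha_+-\alpha_\cT+\tfrac n2.
\]
The factor $yr^2=\rho_\scri^{-1}\rho_+^{-2}$ accounts for the weight of the forcing. We have $\vartheta_\scri=\frac{n-1}2+\underline p_1$ and $\vartheta_{\rm out}=\frac{n-1}2+\underline S$. The number $\frac{n-1}2-\underline S_{\rm in}$ is defined like $\vartheta_{\rm in}$, but with the Hermitian part of $p_\infty+q$, optimized over fiber metrics. It is therefore at least $\vartheta_{\rm in}$.

Thus the hypotheses of \cite[Theorems~5.23 and 5.33]{H1} imply ours. We do not need the triangular structure and real spectrum at $\scri^+$, the condition on the adjoints of $N_0$ and $N_\pi$, the constancy of $s$ near the radial sets, or the admissibility of $s\pm2$.
\end{rmk}

\begin{lemma}[Hyperboloids]\label{LemmaHyp}
There are $\eps_0,\eps_1>0$ so that for large $T$ the function
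\[
  \psi_T=\frac{t(t+\eps_0r)-T}{tr}
\]
has the following properties. The set $\{\psi_T\leq\eps_1\}$ is compact. On $\{|\psi_T|\leq\eps_1\}$, the function $\psi_T$ is uniformly smooth, $\dd\psi_T$ is uniformly timelike for $L$ and $L_0$, and $\psi_T$ increases towards the future. The bounds are independent of $T$.
\end{lemma}

\begin{proof}
Let $\Theta=t(t+\eps_0r)$, so $\dd\Theta=(2t+\eps_0r)\dd t+\eps_0t\,\dd r$. For large $r$ we have $g^{00}<0$, $g^{0X}(\dd r)\leq-\frac12$, and $g^{XX}(\dd r,\dd r)\leq2$. For bounded $r$ we have $g^{00}\leq-c$. In both cases, $g_0^{-1}(\dd\Theta,\dd\Theta)\leq-ct(t+r)$ if $\eps_0$ is small. Hence $\dd\Theta/(tr)$, which is uniformly smooth, is uniformly timelike for $L_0$. The same holds for $L$ on the connected set where $\Theta$ is large. The time orientation can be checked at $x=0$, $t\gg1$. Now use $\dd\psi_T=\dd\Theta/(tr)-\psi_T\,\dd\log(tr)$ and take $\eps_1<\eps_0$ small.
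\end{proof}

The compact regions $\{\ft\geq-1,\ \psi_T\leq0\}$ have spacelike boundaries and exhaust $\{\ft\geq-1\}$. On them we use the local theory of principally scalar wave operators \cite[\S23.2]{Ho}. Forward solutions $u=L^{-1}f$ exist, are unique, and are supported in the causal future of $\supp f$. Locally $\|u\|_{H^m}\lesssim\|f\|_{H^{m-1}}$ for every $m\in\R$, uniformly for bounded families of uniformly hyperbolic operators. Likewise, the backward solution of $L^*v\in\CIc$ is smooth and vanishes outside one of these regions.

With $\eps\ll\eps_1$ fixed, we put
\[
  \chi_{T,j}=\chi_0(\psi_T/\eps-2j),\qquad j=0,\ldots,4.
\]
These cutoffs are uniformly smooth and decrease towards the future. They tend to $1$ as $T\to\infty$, and $\chi_{T,j+1}=1$ near $\supp\chi_{T,j}$.

\subsection{The null-bicharacteristic flow}

\begin{prop}[Existence of commutants]\label{PropFlow}
\leavevmode
\begin{enumerate}
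\item Let $s$ be admissible and $\gamma_+<\gamma<\vartheta_\scri$. Let $L'=L\otimes I+Y$, where the principal symbol of $Y\in\Diff^1$ vanishes at the radial points. Then $(wL'w^{-1},s)$ has a commutant with $\pm h>0$ on $\Sigma^\pm$.
\item Let $\beta\in\R$, and let $s$ be a stationary order which is nonincreasing along the flow on $\Sigma^+|_{\cT^+}$ and satisfies \eqref{EqThr} there. Define $\sfH,b$ for $r^2P_0$ with weight $r^\beta$ and density $r^{-n}\dd t\,\dd x$. Then there is a stationary, uniformly smooth $h\geq c$ with $\sfH h+b^*h+hb\leq-\frac12$ on $\Sigma^+|_{\cT^+}$.
\end{enumerate}
\end{prop}

\begin{proof}
We work on $\Sigma^+$, with $|\zeta|$ in place of $\jz$ in \eqref{Eqb}. There $b$ is continuous. The vector field $\sfH$ is tangent to the faces at infinity, and its coefficients converge at a power rate, with derivatives. So it is Lipschitz if we use small powers of the boundary defining functions as coordinates, and it generates a continuous semiflow. We claim that all points are damped.

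\pfstep{The flow at $r=\infty$.} The symbol \eqref{EqG} is $yr^2$ times the dual metric of an exact cone. On $\Sigma^+$, its flow conserves $\tau/(yr)$, and $|\eta|^2=\xi(2\tau-y\xi)$ with both factors nonnegative. Writing a dot for $\frac12H_G$, we compute
\begin{equation}\label{EqFlow}
\begin{gathered}
  \dot t/t=(1-y)\xi,\qquad \dot r/r=\tau-y\xi,\qquad \dot y=y(1-y)(\xi-\tau),\\
  \dot\xi=-\tau\xi,\qquad\dot\tau=\bigl((1-2y)\xi+y\tau\bigr)\tau.
\end{gathered}
\end{equation}
Therefore
\begin{equation}\label{EqLyap}
  \tfrac12H_G\log(\tau/\xi)=\tfrac12(1-y)(2-y)\xi+\tfrac12(1+y)(2\tau-y\xi)\geq0.
\end{equation}
If $\tau=0$ on an orbit, then $y=0$ and $t\to\infty$, so the orbit tends to $\cR_{\scri,\rm in}$. If $\tau/\xi$ is positive and bounded, then the right hand side of \eqref{EqLyap}, divided by $|\zeta|$, tends to $0$. So the orbit tends to $\cR_{\cT,\rm in}$. Otherwise $\xi/\tau\to0$. Then $y\equiv1$ or $y\to0$, and the orbit tends to $\cR_{\cT,\rm out}$ or $\cR_{\scri,\rm out}$.

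\pfstep{The radial points.} These are fixed points of the flow. Take $\Box=\dd^*G\,\dd$. Since $[r\pa_r,V_0]=yV_0$, formula \eqref{EqModel} gives $b_0=-(2p_1-y)\tau-yq\xi$ at the radial points. By \eqref{EqFlow}, the pair $(\frac12H_G\log w,\frac12H_G\log|\zeta|)$ there equals $(\beta(\tau-\xi),\tau-\xi)$ if $y=1$, and $(\gamma\tau+(\gamma_+-\gamma)\xi,0)$ if $y=0$. So $\frac12|\zeta|b$ equals
\begin{alignat*}{4}
  &\tau(s+\beta-p_\infty)&\quad&\text{on }\cR_{\cT,\rm out},&\qquad&\tau(1-p_\infty-q-s-\beta)&\quad&\text{on }\cR_{\cT,\rm in},\\
  &\tau(\gamma-p_1)&&\text{on }\cR_{\scri,\rm out},&&\xi(\gamma_+-\gamma)&&\text{on }\cR_{\scri,\rm in}.
\end{alignat*}
By hypothesis, all eigenvalues have negative real part. Hence the radial points are damped.

\pfstep{Conclusion.} We apply Lemma~\ref{LemmaAv} three times. First, all points over $r=\infty$ are damped. Next, orbits over $\cT^+$ tend to $r=\infty$ by nontrapping, so they are damped. Finally, $\ft$ increases strictly along interior orbits. These therefore leave every compact set of spacetime for good, and so they are damped too.

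The lemma now gives $h$ on $\Sigma^+$. It is uniformly smooth, because $\sfH$ and $b$ are and $\lambda_0$ is finite. On $\Sigma^-$, argue with $(-\sfH,-b)$ and change the sign of $h$. Extend $h$ smoothly off $\Sigma^\pm$. The distance to $\Sigma^+\cup\Sigma^-$ in a fiber is $O(d)$, so \eqref{EqCommutant} follows. Part (2) is the same argument on the invariant set $\Sigma^+|_{\cT^+}$.
\end{proof}

\section{Analysis of the stationary operator}\label{SSt}

\subsection{Estimates for the spectral family}

Let $\sigma\neq0$, $\Im\sigma\geq0$, and write $\tau=|\sigma|r$. We use the calculus of \S\ref{SM} on $\R^n$, with charts $(x-x_0)/r_0$, density $r^{-n}\dd x$, and $\mu=(1+\tau^2)^{1/2}$. A stationary symbol on spacetime gives a symbol in this calculus, uniformly in $\sigma$, by evaluation at $-|\sigma|\dd t+\zeta$. This respects Poisson brackets. The coordinates $\xi,\eta$ are those of \S\ref{SG} with $y=1$.

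Let $\phi_0$ increase from $0$ to $1$, with derivative supported in $(\frac13,\frac45)$, and put
\[
  \phi=\bigl(1-\chi_0(r/R-1)\bigr)\,\phi_0\Bigl(\frac{\xi^2}{\tau^2+\xi^2+|\eta|^2}\Bigr).
\]
On $\Sigma^+$ at $r=\infty$, the argument of $\phi_0$ is $\kappa^2/(1+2\kappa)$, where $\kappa=\xi/\tau\in[0,2]$. By \eqref{EqFlow} and \eqref{EqLyap}, $r$ decreases strictly where $\kappa>1$, and $\kappa$ decreases strictly where $0<\kappa<2$. So $\sfH\phi\leq0$ on $\Sigma^+$ if $R$ is large. Moreover, $\phi=1$ on $\cR_{\cT,\rm in}$ and $\phi=0$ on $\cR_{\cT,\rm out}$.

\begin{lemma}[Uniform regularity estimate]\label{LemmaStReg}
Let $m=m_{\beta,\gamma-1}(\tau)$ and $s=a+N\phi$, where $a\in\R$ and $N\geq0$ satisfy
\begin{equation}\label{EqaN}
  a+\gamma-1<\vartheta_{\rm out},\qquad a+\gamma-1+N>\vartheta_{\rm in}.
\end{equation}
Then \eqref{EqDir} and \eqref{EqAdj} hold for $m\hat L(\sigma)m^{-1}$ with $\chi=1$, uniformly in $\sigma$. They hold whenever both sides are finite.
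\end{lemma}

\begin{proof}
By complex conjugation we may assume that $\theta=\arg\sigma\in[0,\frac\pi2]$; note that $\phi$ is even in $\zeta$. Let $h$ be given by Proposition~\ref{PropFlow}(2) for the weight $r^{\gamma-1}$, extended so that $h\geq c$. Where $d$ is small, we have $\tau\gtrsim\jz$ and thus $\sfH\log m=\sfH\log r^{\gamma-1}+O(d)$. So $h$ is a commutant when $\theta=0$.

For general $\theta$, write $Z=Z_2+Z_1$, with $Z_2=\dd^*(r^2g^{XX})\dd\geq0$ and $Z_1\in\Diffb^1$. Then
\begin{gather*}
  e^{-i\theta}\hat L(\sigma)=\hat L(|\sigma|)+(\cos\theta-1)(Z_2+g^{00}\tau^2)+(e^{-i\theta}-1)Z_1-i\Box',\\
  \Box'=(\sin\theta)(Z_2-g^{00}\tau^2)\geq0.
\end{gather*}
Put $e=\jz^{-2}(|\zeta|^2+|g^{00}|\tau^2)$, so that $\theta e\lesssim d$. Compared with $\theta=0$, the symbol $\jz^{-2}G$ changes by $O(\theta e)=O(d)$. Since $g^{00}$ has a sign, $|r\pa_xg^{00}|\lesssim|g^{00}|^{1/2}$. So $\sfH$ and $b$ change by $O(\theta e^{1/2})=O(d^{1/2})$. Thus $h$ remains a commutant, and Lemma~\ref{LemmaComm} applies.

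Finally, $\CIc$ is dense for the graph norms. Indeed, the commutators with $\chi_0(\eps r-1)$ are bounded in $\Psi^1$ and tend to $0$ strongly, and $\hat L(\sigma)$ is elliptic on compact sets.
\end{proof}

For $\gamma<\vartheta_{\rm out}$, and for $N\in\N$ with $N>\vartheta_{\rm in}-\gamma$, define spaces by the norms
\[
  \|v\|_{\cX_{\beta,\gamma}}=\|m_{\beta,\gamma-1}(\tau)v\|_{1+N\phi},\qquad
  \|F\|_{\cY_{\beta,\gamma}}=\|m_{\beta,\gamma-1}(\tau)F\|_{N\phi}.
\]
Since $0\leq\phi\leq1$, and since $r\pa_r$ is elliptic on $\supp\phi$, we have
\begin{equation}\label{EqXY}
\begin{split}
  \|m_{\beta,\gamma}(\tau)v\|_{L^2}+\|m_{\beta,\gamma-1}(\tau)r\pa_xv\|_{L^2}&\lesssim\|v\|_{\cX_{\beta,\gamma}},\\
  \|F\|_{\cY_{\beta,\gamma}}&\lesssim\sum_{l\leq N}\|m_{\beta,\gamma-1}(\tau)(r\pa_r)^lF\|_{L^2}.
\end{split}
\end{equation}
The norms are lower semicontinuous under convergence of $\sigma$ in $\C\setminus\{0\}$ and of $v$ in distributions. For $|\sigma|\leq1$ and functions supported in $\tau>3R$, the dilation $x\mapsto|\sigma|x$ identifies them, up to uniform equivalence, with the norms for $|\sigma|=1$.

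\begin{lemma}[Conormality]\label{LemmaCon}
Let $A=\hat L(\sigma)$, or let $A=N_\theta$ and $|\sigma|=1$. If $v\in\cX_{\beta,\gamma}$ is supported in $r>4R$ and $Av\in\CIc$, then $v$ is conormal.
\end{lemma}

\begin{proof}
We suppress the weight $m$, and call $s=a+N\phi$ \emph{good} if \eqref{EqaN} holds. Lemma~\ref{LemmaStReg} applies to $N_\theta$ on functions supported in $r>3R$: dilate the estimate for $\hat L(\eps e^{i\theta})$ and let $\eps\to0$. It also applies to $A\otimes I+Y$ for $Y\in\Diffb^1$, taken dilation invariant if $A=N_\theta$. Such a term changes $\vartheta_{\rm in}$ but not $\vartheta_{\rm out}$.

\pfstep{Change of order.} Suppose that $v\in H^s$ for one good $s$, and $Av\in H^{s-1}$ for all good $s$. We claim that $v\in H^s$ for all good $s$. Fix a good $s$ and a small $\kappa>0$, and put $J_\eps=\Op(\jz^\kappa(1+\eps\jz)^{-2\kappa})$. Then $[A,J_\eps]=\kappa B_\eps J_\eps+R_\eps$, where $B_\eps$ is bounded in $\Psi^1$ uniformly in $\eps,\kappa$, and $R_\eps$ is bounded in $\Psi^\kappa$. If $v\in H^{s-\kappa}$, then Lemma~\ref{LemmaStReg} gives
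\[
  \|J_\eps v\|_s\leq C\kappa\|J_\eps v\|_s+O(1).
\]
So $v\in H^{s+\kappa}$, provided $C\kappa<1$. Membership of $v$ in $H^s$ is thus an open and closed condition on each segment of good orders, which proves the claim.

\pfstep{Commutation.} Here $X^\alpha$ denotes products of the $r\pa_{x^j}$. Suppose that $X^\alpha v\in H^s$ for $|\alpha|<k$ and all good $s$. We have $r^{-1}A\in\C\,r\pa_r+\Diffb^0+r^{-1}\Diffb^2$, and $r\pa_r$ commutes with $X^\alpha$ for $r>2$. So $U=(X^\alpha v)_{|\alpha|=k}$ satisfies
\[
  (A\otimes I+Y)U\in\CIc+r\,\Diffb^{k-1}v,\qquad Y\in\Diffb^1.
\]
Since $r\in\Psi^1$ for fixed $\sigma$, both $U$ and the right hand side lie in $H^{s-1}$ for all good $s$. The claim, applied to $A\otimes I+Y$, gives $U\in H^s$. By induction and Sobolev embedding, $v$ is conormal.
\end{proof}

\begin{prop}[The resolvent]\label{PropRes}
Let $\beta\in(\beta^-,\beta^+)$ and $\gamma<\vartheta_{\rm out}$. For $F\in\cY_{\beta,\gamma}$ there is a unique $v\in\cX_{\beta,\gamma}$ with $\hat L(\sigma)v=F$, and
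\begin{equation}\label{EqRes}
  \|v\|_{\cX_{\beta,\gamma}}\leq C\|\hat L(\sigma)v\|_{\cY_{\beta,\gamma}},\qquad\sigma\neq0,\ \Im\sigma\geq0.
\end{equation}
If $F\in\CIc$ depends holomorphically on $\sigma$ in $\Im\sigma>0$, then so does $v$.
\end{prop}

\begin{proof}
\pfstep{Zero energy.} We recall the elliptic theory on conic ends \cite{LM}, \cite[\S\S5.17, 6.1]{Me93}. The map $Z\colon r^{-\beta}H^2_{\rm b}\to r^{-\beta}L^2$ is Fredholm for $\beta$ outside a discrete set, and its index jumps at each point of this set. Here $H^2_{\rm b}$ is defined by $r\pa_x$. Elements of the kernel and cokernel are conormal by elliptic regularity. So by Definition~\ref{DefSpec}(2) there is no jump in $(\beta^-,\beta^+)$, and
\begin{equation}\label{EqZero}
  \|\tau^\beta v\|_{L^2}\lesssim\|\tau^\beta Zv\|_{L^2},\qquad v\in\CIc.
\end{equation}

\pfstep{The estimate.} It suffices to consider $v\in\CIc$. By Lemma~\ref{LemmaStReg}, \eqref{EqRes} holds with the error term $\|m_{\beta,\gamma-1}(\tau)v\|_{L^2}$. Apply \eqref{EqZero} to $\chi v$, where $\chi=\chi_0(\tau-1)$. The function $Z(\chi v)-\chi\hat L(\sigma)v$ is supported in $\tau\leq2$ and is $O(\tau)(|v|+|r\pa_xv|)$. Using \eqref{EqXY}, we find for $K\geq2$
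\[
  \|v\|_\cX\leq C\|\hat L(\sigma)v\|_\cY+CK^{-1}\|v\|_\cX+C_K\|(v,r\pa_xv)\|_{L^2(K^{-1}\leq\tau\leq K)}.
\]
Fix $K>2C$. If \eqref{EqRes} fails, there are $\sigma_j,v_j$ with $\|v_j\|_\cX=1$ and $\|\hat L(\sigma_j)v_j\|_\cY\to0$. The last term is then bounded below. In particular $|\sigma_j|\leq K$, so we may assume that $\sigma_j\to\sigma$ and $\arg\sigma_j\to\theta$. By ellipticity, $v_j$ is bounded in $H^2_{\rm b}$ wherever $\tau$ stays in a compact subset of $(0,\infty)$.

If $\sigma\neq0$, a subsequence converges in $H^1_{\rm loc}$ to a nonzero $v\in\cX$ with $\hat L(\sigma)v=0$. By Lemma~\ref{LemmaCon}, applied after cutting off, $v$ is conormal. This contradicts Definition~\ref{DefSpec}(1).

If $\sigma=0$, a subsequence of $v_j(x/|\sigma_j|)$ converges in $H^1_{\rm loc}(\R^n\setminus\{0\})$ to a nonzero $v$ with $N_\theta v=0$. It is conormal at infinity by Lemma~\ref{LemmaCon}. Near $0$ we have $|x|^\beta v\in L^2(|x|^{-n}\dd x)$, and elliptic estimates on dyadic annuli give $v=O(|x|^{-\beta})$ with all derivatives along $|x|\pa_x$. This contradicts Definition~\ref{DefSpec}(3).

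\pfstep{Surjectivity.} By \eqref{EqRes} the range is closed. Its annihilator is the kernel of $\hat L(\sigma)^*$ on $\cY^*$. By the adjoint estimate in Lemma~\ref{LemmaStReg}, elements of this kernel satisfy
\[
  \|m^{-1}v\|_{-N}\lesssim\|m^{-1}v\|_{-N\phi}\lesssim\|m^{-1}v\|_{-N-1}.
\]
Since $\mu\geq|\sigma|$, the kernel is trivial for large $|\sigma|$. Since $\mu\to\infty$ as $r\to\infty$, the inclusion $H^{-N}\subset H^{-N-1}$ is compact. So the set of $\sigma$ with nontrivial kernel is closed. Its complement is closed too, as one sees by taking weak limits of solutions and using \eqref{EqRes}. By connectedness, $\hat L(\sigma)$ is always surjective.

\pfstep{Holomorphy.} For $F\in\CIc$, uniqueness shows that $v(\sigma)$ does not depend on $\beta,\gamma,N$. We may apply \eqref{EqRes} with a second function of the same form as $\phi$ which equals $1$ near $\supp\phi$. So for $\sigma'$ near $\sigma$, the solution $v(\sigma')$ is bounded in the space $\cX_{\beta,\gamma}$ belonging to $\sigma$. Now
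\[
  \hat L(\sigma)\bigl(v(\sigma')-v(\sigma)\bigr)=F(\sigma')-F(\sigma)-\bigl(\hat L(\sigma')-\hat L(\sigma)\bigr)v(\sigma').
\]
For $l=1,2$ we have $\sigma^l\pa_\sigma^l\hat L\in\tau^l\Psi^1$, and hence uniformly bounded maps
\begin{equation}\label{EqDer}
  \sigma^l\pa_\sigma^l\hat L\colon\cX_{\beta,\gamma}\to\cY_{\beta-l,\gamma-l}.
\end{equation}
Take $N$ large. By \eqref{EqRes}, $v$ is continuous at $\sigma$ in $\cX_{\beta,\gamma-1}$, and then its difference quotients converge in $\cX_{\beta,\gamma-2}$.
\end{proof}

\subsection{Forward solutions, with a loss of derivatives}

\begin{prop}[Decay for the model]\label{PropLossy}
If \eqref{EqWeights} holds, there is $N_0$ so that $\|L_0^{-1}f\|_{-N_0,w}\lesssim\|f\|_{N_0,w}$ for all $f\in\CIc(\{t>2\})$.
\end{prop}

\begin{proof}
Choose $\beta_*\in[\beta,\beta^+)$ so that $\nu:=\min(\beta_*+1,\gamma)>\gamma_+$. Take a dyadic partition of unity $\sum_T\varphi(t/T)=1$ with $\varphi\in\CIc((\frac12,2))$. We will show that if $f$ is supported in $T'/2\leq t\leq2T'$, then $u=L_0^{-1}f$ satisfies
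\begin{equation}\label{EqDyadic}
  \|\varphi(t/T)m_{\beta,\gamma}(r/T)u\|_{-N_0}\lesssim(T'/T)^\nu E,\qquad E:=\|m_{\beta,\gamma}(r/T')f\|_{N_0}.
\end{equation}
The left hand side vanishes unless $T\geq T'/2$. Since $\nu>\gamma_+$, the proposition then follows by summation.

\pfstep{Fourier transform.} Let $F=y^{-1}f$, so that $r^2P_0u=F$ and $E\sim\|m_{\beta,\gamma-1}(r/T')F\|_{N_0}$. Put $\hat F=\int e^{i\sigma t}F\,\dd t$ and $\hat u=\hat L(\sigma)^{-1}\hat F$. By Proposition~\ref{PropRes}, $\hat u$ is holomorphic and rapidly decreasing in $L^2_{\rm loc}$ on each half plane $\Im\sigma\geq\eps>0$. Its inverse transform therefore vanishes for $t<0$, and so equals $u$. From now on, $\Im\sigma=1/T$. Write $\lambda=T|\sigma|\geq1$ and $\kappa=T'|\sigma|$. Fix an integer $j\geq\beta_*+1-\beta$, take $N>\vartheta_{\rm in}-\gamma+j$, and put
\[
  U(\sigma)=\|\tau^\gamma\hat u\|_{L^2(\tau\geq1)}+\|m_{\beta,\gamma-j}(\tau)\sigma^j\pa_\sigma^j\hat u\|_{L^2}.
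\]

\pfstep{Reduction to $U$.} Let $\ell=rT/(r+T)$. For $t\sim T$, the vector field $\ell\pa_t$ is a uniformly smooth multiple of $V_0$. Fix $K\in\N$ with $K\geq\beta-\gamma+j$. For $l=0,j$, write $(t/T)^lu=(1+\ell\pa_t)^Ku_l$, where
\[
  \hat u_l=(1-i\sigma\ell)^{-K}(iT)^{-l}\pa_\sigma^l\hat u.
\]
For $r\geq T$ we have $|1-i\sigma\ell|\sim\lambda$ and $m_{\beta,\gamma}(r/T)\sim\lambda^{-\gamma}\tau^\gamma$; there we use $u_0$. For $r\leq2T$ we have $|1-i\sigma\ell|\sim1+\tau$ and $m_{\beta,\gamma}(r/T)\sim\lambda^{-\beta}\tau^\beta$; there we use $u_j$. If $N_0\geq K$, Plancherel's theorem bounds the square of the left hand side of \eqref{EqDyadic} by a multiple of
\begin{equation}\label{EqInt}
  T^{-1}\int\lambda^{-2\beta-2j}U(\sigma)^2\,\dd\Re\sigma.
\end{equation}
To estimate $U$, let $\beta_0\in[\beta,\beta_*]$ and $\beta_l=\max(\beta_0-l,\beta)$, so that $\beta_j=\beta$. Differentiate $\hat L\hat u=\hat F$ in $\sigma$. Then \eqref{EqRes} and \eqref{EqDer} bound $\sigma^l\pa_\sigma^l\hat u$ in $\cX_{\beta_l,\gamma-l}$, by induction on $l$. This gives
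\begin{equation}\label{EqU}
  U(\sigma)\lesssim\sum_{l\leq j}\|\sigma^l\pa_\sigma^l\hat F\|_{\cY_{\beta_l,\gamma-l}}.
\end{equation}

\pfstep{Frequencies $\kappa\leq1$.} Take $\beta_0=\beta_*$. We have $m_{a,b}(\kappa z)\leq\kappa^{\min(a,b)}m_{a,b}(z)$, and $m_{a,b}$ decreases in $a$ and increases in $b$. Hence
\[
  \kappa^l\,m_{\beta_l,\gamma-l-1}(\tau)\leq\kappa^{\nu-1}m_{\beta,\gamma-1}(r/T').
\]
By \eqref{EqU}, \eqref{EqXY}, and the Cauchy--Schwarz inequality in $t$, we get $U\lesssim T'\kappa^{\nu-1}E$. Since $\beta+j\geq\nu$, the contribution to \eqref{EqInt} is at most a multiple of
\[
  (T'/T)^{2\nu}E^2\int\lambda^{-2}\,T\,\dd\Re\sigma=\pi(T'/T)^{2\nu}E^2.
\]

\pfstep{Frequencies $\kappa\geq1$.} Take $\beta_0=\beta$. With $\ell'=rT'/(r+T')$, we now have
\[
  m_{\beta,\gamma-1}(\tau)\sim\kappa^\beta|1-i\sigma\ell'|^{\gamma-1-\beta}m_{\beta,\gamma-1}(r/T').
\]
The powers of $1-i\sigma\ell'$ cost a fixed number of derivatives of $F$ along $\ell'\pa_t$. So for large $N_0$, \eqref{EqU}, \eqref{EqXY}, and Plancherel's theorem give $\int_{\kappa\geq1}\kappa^{-2\beta-2j}U^2\,\dd\Re\sigma\lesssim T'E^2$. The contribution to \eqref{EqInt} is thus $O((T'/T)^{2\beta+2j+1}E^2)$. This proves \eqref{EqDyadic}.
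\end{proof}

\section{Analysis of the non-stationary operator}\label{SW}

We assume \eqref{EqWeights} throughout. For $a>-1$, put $\Omega_a=\{\ft>a\}$. Constants may depend on $a$.

\subsection{Regularity; removing the loss}

Let $s$ be admissible, and let $L'$ be as in Proposition~\ref{PropFlow}(1). Let $\chi$ be $1$, or $\chi_{T,j}$, or a nonincreasing cutoff in $\ft$, and let $\tilde\chi=1$ near $\supp\chi$. Then every smooth $u$ supported in $\Omega_a$ satisfies
\begin{equation}\label{EqReg}
  \|\chi^Ju\|_{s,w}\lesssim\|\chi^JL'u\|_{s-1,w}+\|\tilde\chi u\|_{-N,w},
\end{equation}
uniformly in $T$. Indeed, apply \eqref{EqDir} with the cutoff $\chi\chi_{T',0}$ to the compactly supported function $\tilde\chi\chi_{T',1}u$, and let $T'\to\infty$. In particular, the left hand side need not be known to be finite.

\begin{lemma}[A loss of derivatives is harmless]\label{LemmaUp}
Suppose that $\|L^{-1}f\|_{-N,w}\lesssim\|f\|_{N,w}$ for some $N$, all $a>-1$, and all $f\in\CIc(\Omega_a)$. Then $\|L^{-1}f\|_{s,w}\lesssim\|f\|_{s-1,w}$ for all such $f$ and all admissible $s$.
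\end{lemma}

\begin{proof}
We may assume that $N>\sup|s|$. Let $\chi$ be a nondecreasing cutoff in $\ft$ which is $1$ on $\Omega_a$. Let $\tilde\chi=1$ near $\supp\chi$, with support in some $\Omega_{a'}$. Given $\psi\in\CIc(\Omega_{a'})$, let $v$ be the backward solution of $L^*v=\psi$. Then $\tilde\chi v\in\CIc$, and by duality the hypothesis gives $\|\tilde\chi v\|_{-N,1/w}\lesssim\|\psi\|_{N,1/w}$. By \eqref{EqAdj}, it follows that $\|\chi^Jv\|_{1-s,1/w}\lesssim\|\psi\|_{N,1/w}$. Hence
\[
  |\la L^{-1}f,\psi\ra|=|\la f,\chi^Jv\ra|\lesssim\|f\|_{s-1,w}\|\psi\|_{N,1/w}.
\]
So $\|L^{-1}f\|_{-N,w}\lesssim\|f\|_{s-1,w}$, and \eqref{EqReg} finishes the proof.
\end{proof}

The operator $P_0$ is itself admissible, with time function $t-t_1$. Take $t_1$ so large that $\{t\geq t_1-1\}\subset\Omega_0$. If $s-1$ is admissible, Proposition~\ref{PropLossy} and Lemma~\ref{LemmaUp} give
\begin{equation}\label{EqL0}
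  \|L_0^{-1}f\|_{s-1,w}\lesssim\|f\|_{s-2,w},\qquad f\in\CIc(\{t>t_1\}).
\end{equation}

\subsection{Two energy estimates}

\begin{lemma}[Bounded times]\label{LemmaEnergy}
For $T_2<\infty$ and $f\in\CIc(\Omega_a)$, we have $\|wL^{-1}f\|_{L^2(\ft\leq T_2)}\leq C_{T_2}\|wf\|_{L^2}$.
\end{lemma}

\begin{proof}
In this region $t\sim1$ and $w\sim r^\gamma$. On compact sets, local theory controls $u=L^{-1}f$ in $H^1$. After cutting off, we may thus assume that $u$ is supported where $r$ is as large as we like. Below, $o(1)$ refers to $r\to\infty$. By \eqref{EqModel},
\[
  L\equiv2\,t\pa_t\,r\pa_r+\tfrac tr\slashed\Delta+2p_1t\pa_t\mod\Diff^0+r^{-\delta}\Diff^2.
\]
On $\C^D$ we use the inner product given by the matrix $\int_0^\infty e^{-z(p_1-\gamma)^*}e^{-z(p_1-\gamma)}\dd z$. It depends only on $(t,\omega)$, and $\Re\la(p_1-\gamma)v,v\ra\geq c|v|^2$.

The vector field $K=t\pa_t+r\pa_r$ is future timelike. By the dominant energy condition, the current
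\[
  \mathcal J=\bigl(G(\dd u,\dd u)+|u|^2\bigr)K-2\Re\la Ku,\nabla^Gu\ra
\]
is future causal. Put $u_t=t\pa_tu$ and $e^2=2|r\pa_ru|^2+\frac tr|\slashed\nabla u|^2+|u|^2$. The field $K$ preserves the density and the leading part of $G$. So, modulo $o(1)(|u_t|^2+e^2)$,
\begin{gather*}
  \mathcal J\log t=e^2,\qquad \mathcal J\log r=2|u_t|^2+O(e^2),\\
  \dv\mathcal J=2\Re\la Lu,Ku\ra-4\Re\la p_1u_t,u_t\ra+O(|u_t|e+e^2).
\end{gather*}
Here the $t$-derivative of the inner product contributes $O(e^2)$, and its angular derivatives come with a factor $r^{-1/2}$. Put $\varrho=r^{2\gamma}t^{-\lambda}$. Choosing first $\lambda$ and then $r$ large, we obtain
\[
  \dv(\varrho\mathcal J)\leq\varrho\bigl(C|Lu|^2-c(|u_t|^2+e^2)\bigr).
\]
Integrate over $\{\ft\leq T_2,\ \psi_T\leq0\}$. The flux through the future boundary is nonnegative, so the claim follows as $T\to\infty$.
\end{proof}

\begin{lemma}[Crossing a collar]\label{LemmaCollar}
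For smooth $u$ supported in $\Omega_0$, and uniformly in $T$,
\[
  \|\chi_{T,4}u\|_{-N,w}\lesssim\|Lu\|_{-N-1,w}+\|\chi_{T,1}u\|_{-N,w}.
\]
\end{lemma}

\begin{proof}
The function $(1-\chi_{T,0})u$ is the forward solution with source $(1-\chi_{T,0})Lu-[L,\chi_{T,0}]\chi_{T,1}u$. This source is supported in $\psi_T\geq0$, and its norm $\|\cdot\|_{-N-1,w}$ is bounded by the right hand side. Split it by a uniform partition of unity with small supports. By Lemma~\ref{LemmaHyp}, future causal curves cross $\{0\leq\psi_T\leq10\eps\}$ within distance $O(\eps)$ in the charts, and they do not return. So the contribution of each piece to $\chi_{T,4}u$ is supported in a single chart, where the local estimate of order $-N$ holds with a uniform constant. Now sum the squares.
\end{proof}

\subsection{Sharp mapping properties}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for $k=0$]
Let $f\in\CIc(\Omega_a)$ and $u=L^{-1}f$. Fix $N>\sup|s|+1$. The number $T_1>t_1$ will be chosen below.

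\pfstep{Early times.} Take $\chi=\chi_0(\ft-T_2)$, with $T_2$ so large that $\chi=1$ on $\{t\leq3T_1\}$. By \eqref{EqReg} and Lemma~\ref{LemmaEnergy}, $\|\chi^Ju\|_{s,w}\leq C_{T_1}\|f\|_{N,w}$. It remains to estimate $u'=(1-\chi_0(t/T_1-1))u$. This function is supported in $t\geq T_1$, and $f'=Lu'$ satisfies $\|f'\|_{s-1,w}\leq C_{T_1}\|f\|_{N,w}$.

\pfstep{Late times.} The constants in this step are independent of $T$ and $T_1$. The number $E_T=\|\chi_{T,3}^Ju'\|_{s,w}$ is finite, since $\chi_{T,3}^Ju'\in\CIc$. By \eqref{EqReg} and Lemma~\ref{LemmaCollar},
\[
  E_T\lesssim\|f'\|_{s-1,w}+\|\chi_{T,4}u'\|_{-N,w}\lesssim\|f'\|_{s-1,w}+\|\chi_{T,1}u'\|_{-N,w}.
\]
Future causal curves of $g_0$ cannot pass from $\supp(1-\chi_{T,2})$ to $\supp\chi_{T,1}$. Therefore
\[
  \chi_{T,1}u'=\chi_{T,1}L_0^{-1}(\chi_{T,2}L_0u')=\chi_{T,1}L_0^{-1}\Bigl(\chi_{T,2}\bigl(f'+(L_0-L)\chi_{T,3}^Ju'\bigr)\Bigr).
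\]
The coefficients of $L_0-L$, with all derivatives, are $O(T_1^{-\delta})$ near $\supp u'$. So \eqref{EqL0} gives
\[
  E_T\leq C\|f'\|_{s-1,w}+CT_1^{-\delta}E_T.
\]
Fix $T_1$ with $CT_1^{-\delta}\leq\frac12$, absorb the last term, and let $T\to\infty$. We obtain $\|u\|_{s,w}\lesssim\|f\|_{N,w}$.

\pfstep{Conclusion.} By Lemma~\ref{LemmaUp},
\begin{equation}\label{EqSharp}
  \|L^{-1}f\|_{s',w}\lesssim\|f\|_{s'-1,w}\qquad\text{for every admissible order } s'.
\end{equation}
This extends to all $f$ of finite norm supported in some $\Omega_a$. Indeed, such $f$ are limits of elements of $\CIc(\Omega_{a'})$, $-1<a'<a$, and a limit of forward solutions is the forward solution.
\end{proof}

\subsection{Higher b-regularity}\label{SsB}

\begin{lemma}[Commutators]\label{LemmaB}
Let $X$ be $t\pa_t$ or $r\pa_{x^j}$. Then $[X,\Diff^m]\subset\Diff^m$. Moreover, $[L,X]\in\sum_{X'}Y_{X'}X'+\Diff^1$, where $X'$ runs over the same vector fields and the principal symbol of $Y_{X'}\in\Diff^1$ vanishes at the radial points.
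\end{lemma}

\begin{proof}
For large $r$, the field $X$ commutes with $r\pa_r$, and
\[
  [X,V_0]\in y\,\Diff^0V_0,\qquad Xy\in y(1-y)\Diff^0.
\]
This gives the first claim, which is clear for bounded $r$. Each field in \eqref{EqV} is a combination of the $X'$ with coefficients in $\Diff^0$. So elements of $r^{-\delta}\Diff^2$ have the required form, and we need only commute $X$ with the second order terms in \eqref{EqModel}. Since $V_0=(1-y)t\pa_t$, the second order terms of the result are multiples of
\[
  y(1-y)\,r\pa_r\cdot X'\qquad\text{and}\qquad y\pa_\omega\cdot X'.
\]
At the radial points, $y(1-y)=0$ and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for $k\geq1$]
Cutting off with $\chi_0(\eps(t+r)-1)$ and mollifying, we reduce to $f\in\CIc(\Omega_{-1/2})$. We prove the estimate for such $f$ by induction on $k$. So we may assume that $\|u\|_{s,w;k-1}\lesssim E:=\|f\|_{s-1,w;k}$. Put $U=(X^\alpha u)_{|\alpha|=k}$. The two parts of Lemma~\ref{LemmaB} give
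\[
  LU\in(X^\alpha f)+\sum_{|\alpha'|<k}\Diff^2X^{\alpha'}u,\qquad
  (L\otimes I+Y)U\in(X^\alpha f)+\sum_{|\alpha'|<k}\Diff^1X^{\alpha'}u,
\]
with $Y$ as in Proposition~\ref{PropFlow}(1). The first relation, with \eqref{EqSharp} for $s'=s-1$, gives $\|U\|_{s-1,w}\lesssim E$. The second relation, with \eqref{EqReg} for $\chi=1$, then gives $\|U\|_{s,w}\lesssim E$.
\end{proof}

\end{document}
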